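\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\uk}{\underline{k}}
\newcommand{\pt}{\underline{\theta}^{q^{\underline{k}}}}
\newcommand{\triv}{\operatorname{triv}}
\newcommand{\Sum}{\mathsf{S}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Theorem}{Theorem}[section]
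\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\title[Trivial multiple zeta values]{Trivial multiple zeta values in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the module of {\em trivial multiple zeta values in Tate algebras} for every finite set of variables. Gezmi\c{s} and Pellarin described it when there are fewer than $q$ variables. In general there is one additional summand, generated by the zeta values of weight one in $q,2q-1,3q-2,\ldots$ variables. We prove that the module is free over Thakur's multiple zeta values and we compute its dimension in each weight. We also classify the elements that become rational after multiplication by Anderson--Thakur functions, and we show that the twisted Frobenius preserves the module exactly when there are at most $2q-2$ variables.
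\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\FF_q$ be a finite field of characteristic $p$. We write $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$, and we let $\CC_\infty$ be the completion of an algebraic closure of $\FF_q((\frac1\theta))$. Let $\Sigma$ be a finite subset of $\NN^*=\ZZ_{>0}$. To each $j\in\Sigma$ we attach a variable $t_j$, and we put $\chi_U(a)=\prod_{j\in U}a(t_j)$ for $U\subset\Sigma$ and $a\in A$. A {\em composition array} of {\em type} $\Sigma$, {\em weight} $n$ and {\em depth} $r$ is a matrix
$$\cC=\begin{pmatrix}U_1&\cdots&U_r\\ n_1&\cdots&n_r\end{pmatrix},\qquad \Sigma=U_1\sqcup\cdots\sqcup U_r,\quad n=n_1+\cdots+n_r,\quad n_i\geq1,$$
where the $U_i$ may be empty. Pellarin \cite{PEL,PEL1} associated with it the {\em multiple zeta value}
\begin{equation}\label{def-zeta}
\zeta_A(\cC)=\sum_{\substack{a_1,\ldots,a_r\in A\text{ monic}\\ \deg a_1>\cdots>\deg a_r}}\frac{\chi_{U_1}(a_1)\cdots\chi_{U_r}(a_r)}{a_1^{n_1}\cdots a_r^{n_r}}.
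\end{equation}
When its terms are grouped by degree, this series converges uniformly on bounded subsets of $\CC_\infty^\Sigma$ to an entire function \cite[Proposition 4]{PEL}. Let $\cZ_{n,\Sigma}(K)$ be the $K$-span of these functions, with $\cZ_{0,\emptyset}(K)=K$, and let $\cZ_\Sigma(K)=\sum_n\cZ_{n,\Sigma}(K)$. The harmonic product makes $\cZ_\Sigma(K)$ a module over $\cZ_\emptyset(K)$, the algebra of Thakur's multiple zeta values.

The linear structure of this algebra is known. It is graded by the weight, by Chang's theorem \cite{CHA}. After work of Ngo Dac \cite{NGO}, Chang, Chen and Mishiba \cite{CCM} and Im, Kim, Le, Ngo Dac and Pham \cite{IKLNP} proved Todd's dimension conjecture, which reads
\begin{equation}\label{todd}
\sum_{n\geq0}\dim_K\cZ_{n,\emptyset}(K)\,T^n=\frac{1-T^q}{1-\kappa},\qquad \kappa:=T+T^2+\cdots+T^q.
\end{equation}

Following Gezmi\c{s} and Pellarin \cite{GP}, we call $f\in\cZ_\Sigma(K)$ {\em trivial} if it vanishes at the point $\pt=(\theta^{q^{k_j}})_{j\in\Sigma}$ for all but finitely many $\uk\in\NN^\Sigma$. The trivial elements form a submodule $\cZ_\Sigma^{\triv}(K)$. The basic examples in one variable are (see \cite[Lemma 6.12]{GP})
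$$\eta_k(t_j)=(-1)^k\zeta_A\begin{pmatrix}\{j\}&\emptyset&\cdots&\emptyset\\1&q-1&\cdots&q^{k-1}(q-1)\end{pmatrix}=\prod_{i\geq0,\ i\neq k}\frac{t_j-\theta^{q^i}}{\theta^{q^k}-\theta^{q^i}},\qquad k\geq0.$$
Put $\eta_{\uk}=\prod_j\eta_{k_j}(t_j)$. The main theorem of Gezmi\c{s} and Pellarin \cite[Theorems C and 6.10]{GP} states that, {\em if $|\Sigma|<q$}, the $\eta_{\uk}$ form a basis of $\cZ^{\triv}_\Sigma(K)$ over $\cZ_\emptyset(K)$. It rests on the injectivity of the map
$$\cF_\Sigma:f\mapsto\sum_{\uk\in\NN^\Sigma}f_{\uk}\prod_{j\in\Sigma}X_j^{q^{k_j}},$$
where the $f_{\uk}$ are the coefficients of the Newton interpolation series of $f$ at the points $\pt$. Under the same hypothesis, Le and Nguyen \cite{LN} corrected a formula in the proof, and used the theorem to disprove \cite[Conjecture D]{GP}.

Both the theorem and the injectivity fail for $|\Sigma|=q$, because $\zeta_A\binom{\Sigma}{1}$ then vanishes at all the points $\pt$. This is pointed out in the introduction of \cite{GP}, where the case of general $\Sigma$ is left open. We settle it here. Call $U$ {\em critical} if $|U|>1$ and $|U|\equiv1\pmod{q-1}$, and set
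$$\zeta_U=\zeta_A\binom U1,\qquad \cN_\Sigma=\sum_{U\subset\Sigma\text{ critical}}\zeta_U\,\cZ_{\Sigma\setminus U}(K).$$
The $\zeta_U$ with $U$ critical are among the values studied by Angl\`es and Pellarin in \cite{AP}.

\medskip

\noindent{\bf Theorem A.} {\em For every $q$ and every finite subset $\Sigma$ of $\NN^*$,
$$\cZ_\Sigma^{\triv}(K)=\Big(\bigoplus_{\uk\in\NN^\Sigma}\cZ_\emptyset(K)\,\eta_{\uk}\Big)\oplus\cN_\Sigma,$$
and $\cN_\Sigma$ is the kernel of $\cF_\Sigma$ on $\cZ_\Sigma(K)$. Both $\cZ_\Sigma^{\triv}(K)$ and $\cN_\Sigma$ are graded free $\cZ_\emptyset(K)$-modules and direct summands of $\cZ_\Sigma(K)$.}

\medskip

If $|\Sigma|<q$ there is no critical subset, and we recover the basis of \cite{GP}. We now describe the three ingredients of the paper and the further results they give.

\subsubsection*{First ingredient}
We work with the truncations of (\ref{def-zeta}), as sequences indexed by the degree. In \S\ref{sec-interpolation} and \S\ref{sec-truncated} an extension of Perkins' interpolation formula \cite{PER} shows that the truncations of the $\eta_k$ and of the critical $\zeta_U$ control all twisted power sums. We also obtain explicit formulas for these truncations.

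\subsubsection*{Second ingredient}
The central step is a criterion for telescoping (Proposition \ref{telescoping}). Roughly speaking, a simple sum which vanishes at the distant points $\pt$ must telescope, and its truncations must be polynomials in those just mentioned. Summation by parts then yields a basis of $\cZ_\Sigma(K)$ in which triviality can be read off (Theorem \ref{basis}).

This basis also answers a second question. In the introduction of \cite{GP}, trivial elements are first presented informally by a rationality property involving the Anderson--Thakur function $\omega$. We determine the elements with this property.

\medskip

\noindent{\bf Theorem B.} {\em For $f\in\cZ_\Sigma(K)$ the following are equivalent.
\begin{enumerate}
\item The function $f\prod_{j\in\Sigma}\omega(t_j)$ is rational over $\CC_\infty$.
\item The function $f$ vanishes identically on all but finitely many of the hyperplanes $t_j=\theta^{q^k}$, $j\in\Sigma$, $k\geq0$.
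\item The function $f$ is a $\cZ_\emptyset(K)$-linear combination of products $\eta_{\uk}\,\zeta_{U_1}\cdots\zeta_{U_m}$, where $\Sigma=V\sqcup U_1\sqcup\cdots\sqcup U_m$, $m\geq0$, the $U_i$ are critical and $\uk\in\NN^V$.
\end{enumerate}
These conditions are equivalent to triviality if and only if $|\Sigma|\leq q$.}

\subsubsection*{Third ingredient}
The products $\zeta_{U_1}\cdots\zeta_{U_m}$ satisfy many linear relations, so Theorem A does not by itself give dimensions. In \S\ref{sec-dimensions} we count the independent products by means of the Steinberg characters of the groups $\GL_r(\FF_q)$. Put $\psi=\sum_{k\geq0}T^{q^k}$ and, for $r\geq1$,
$$\Theta_r=\sum\frac{T^{n_0+\cdots+n_{r-1}}Z^{s_0+\cdots+s_{r-1}}}{s_0!\cdots s_{r-1}!}\in\mathbb{Q}[[T,Z]],$$
the sum running over the integers $n_i\geq1$, $s_i\geq0$ such that $q^r-1$ divides $\sum_iq^i(n_i-s_i)$. Set
$$\Upsilon=\prod_{k\geq1}\big(1-T^{q^k-1}\big)\cdot\exp\Big(-Z\psi+\sum_{r\geq1}\frac{(-1)^{r-1}}{r}\Theta_r\Big).$$

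\medskip

\noindent{\bf Theorem C.} {\em Let $\delta_{n,s}$ be the dimension over $K$ of the space of trivial elements of weight $n$ in $s$ variables. Then
$$\sum_{n,s\geq0}\delta_{n,s}\,T^n\frac{Z^s}{s!}=\frac{1-T^q}{1-\kappa}\,\exp(Z\psi)+\frac{1-T^q}{1-\kappa\exp(Z)}\Big(1-\frac1\Upsilon\Big).$$
The two terms correspond to the two summands in Theorem A.}

\medskip

For example, $\delta_{2,s}=1+(2^s-(-1)^s)/3$ when $q=2$.

Two other statements of \cite{GP} assume $|\Sigma|<q$. The first is that $\cF_\Sigma$ is an isomorphism onto the $K$-span $\cL_\Sigma(K)$ of the multiple polylogarithms $\lambda_A(\cC)$ of type $\Sigma$. These are obtained from (\ref{def-zeta}) on replacing $a_i(t_j)$ by $X_j^{q^{\deg a_i}}$. The second is that the operator $\tau_\Sigma=\prod_{j\in\Sigma}(t_j-\theta)\,\tau$ acts on $\cZ^{\triv}_\Sigma(K)$, giving it a $K[\boldsymbol\tau]$-module structure. In \S\ref{sec-applications} we prove:

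\medskip

\noindent{\bf Theorem D.} {\em
\begin{enumerate}
\item For every $\Sigma$ there is an explicit isomorphism of graded $\cZ_\emptyset(K)$-modules $\cL_\Sigma(K)\to\cZ_\Sigma(K)$. It is inverse to $\cF_\Sigma$ when $|\Sigma|<q$.
\item The module $\cZ_\Sigma^{\triv}(K)$ is stable under $\tau_\Sigma$ if and only if $|\Sigma|\leq2q-2$.
\end{enumerate}}

\medskip

We also remove the hypothesis $|\Sigma|<q$ from the results of Le and Nguyen (Corollary \ref{kernel-G}).

\subsubsection{Remark}
As in \cite[Theorem C]{GP}, our types are subsets of $\NN^*$ and our coefficients lie in $K$. We do not treat types in which a variable is repeated. Theorem A becomes false if $K$ is replaced by $\FF_p$, even in one variable (\S\ref{remark-Fp}). The only transcendence results we use are Chang's theorem and (\ref{todd}), both in Lemma \ref{empty-type}.

\subsection{General notation}
\begin{itemize}
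\item $U,V,W$ denote subsets of $\Sigma$, and $A_{<d}=\{a\in A:\deg a<d\}$.
\item $b_d(t)=\prod_{0\leq i<d}(t-\theta^{q^i})$, \ $l_d=\prod_{1\leq i\leq d}(\theta-\theta^{q^i})$, \ $D_d=b_d(\theta^{q^d})$.
\item $\tau$ raises coefficients in $\CC_\infty$ to the power $q$ and fixes the $t_j$.
\item $\omega(t)=(-\theta)^{\frac1{q-1}}\prod_{i\geq0}(1-t/\theta^{q^i})^{-1}$, so that $\tau(\omega)=(t-\theta)\omega$.
\item $S_d(\cC)$ and $S_{<d}(\cC)$ are the parts of (\ref{def-zeta}) with $\deg a_1=d$ and $\deg a_1<d$.
\end{itemize}
We only multiply objects of pairwise disjoint types. The type of a product is the union of the types of its factors, and its weight is the sum of their weights.

\section{An interpolation identity}\label{sec-interpolation}

This section provides a tool, Proposition \ref{perkins}. For few variables it is Perkins' formula \cite{PER}. An unpublished extension is mentioned in \cite{GP}, and an identity of the same shape as (\ref{perkins-two}) is given by Hu, Yau and Yu \cite[Proposition 3.12]{HYY}. The sums (\ref{def-c}) are of the kind occurring in the identities conjectured by Pellarin and proved by Le and Ngo Dac \cite{LND}. We need a precise multiplicative form over any finite $\FF_q$-space, so we give a complete proof.

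Let $L\supset\FF_q$ be a perfect field and $\Lambda\subset L$ an $\FF_q$-subspace of finite dimension $d$. Let $R$ be a commutative $L$-algebra and let $\chi_j:\Lambda\to R$, $j\in\Sigma$, be $\FF_q$-linear maps. We put $\chi_U=\prod_{j\in U}\chi_j$ and
$$e(z)=z\prod_{a\in\Lambda\setminus\{0\}}\Big(1-\frac za\Big)=\sum_{k=0}^d\alpha_kz^{q^k},\qquad G_n(U)=\sum_{a\in\Lambda\setminus\{0\}}\frac{\chi_U(a)}{a^n}\quad(n\geq1).$$
Thus $1/e(z)=\sum_{a\in\Lambda}1/(z-a)$. Let
$$\phi_j(z)=\sum_{k=0}^{d-1}x_{j,k}z^{q^k}\in R[z]$$
be the unique polynomial of this form which agrees with $\chi_j$ on $\Lambda$. We set $\alpha_k=0$ for $k>d$ and $x_{j,k}=0$ for $k\geq d$.

\subsection{Expansion at infinity}
For $\nu\in q^{-N}\ZZ$, we view $e(z)^\nu$ in $R((z^{-1/q^N}))$, as an integral power of $\sum_k\alpha_k^{q^{-N}}z^{q^{k-N}}$. Let $\CT$ denote the constant term. If $\nu>0$ then $e^\nu$ involves only positive powers of $z$, and if $\nu<0$ it has negative degree. Hence $\CT(e^\nu)=0$ for $\nu\neq0$.

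Since $e^{q^{-k}}$ has degree $q^{d-k}$, successive removal of leading terms gives elements $y_{j,k}\in R$, $k\geq1$, such that for all $N$
\begin{equation}\label{division}
\phi_j(z)=\sum_{k=1}^Ny_{j,k}\,e(z)^{q^{-k}}+\rho_{j,N}(z),\qquad \rho_{j,N}\in\sum_{-N\leq i<d-N}Rz^{q^i}.
\end{equation}

\begin{Lemma}\label{lemma-y}
For $M\leq d$, the elements $y_{j,1},\ldots,y_{j,M}$ have the same $L$-span as $x_{j,d-1},\ldots,x_{j,d-M}$. Moreover $y_{j,k}=\sum_{a\in\Lambda\setminus\{0\}}\chi_j(a)\,a^{-q^{-k}}$ for all $k\geq1$.
\end{Lemma}

\begin{proof}
The coefficients of $z^{q^{d-1}},\ldots,z^{q^{d-M}}$ in (\ref{division}) relate the two families by an invertible triangular matrix over $L$. Next, (\ref{division}) with $N=k$ gives $y_{j,k}=\CT(\phi_je^{-q^{-k}})$. We have $e^{-q^{-k}}=\sum_a(z^{q^{-k}}-a^{q^{-k}})^{-1}$. The constant term of $\phi_j(z)/(z^{q^{-k}}-a^{q^{-k}})$ is $\phi_j(a)a^{-q^{-k}}$ for $a\neq0$, and it is zero for $a=0$.
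\end{proof}

We shall use an elementary fact. If $m$ is an integer and $k_1,\ldots,k_s\geq1$, then
\begin{equation}\label{gap}
q^{-k_1}+\cdots+q^{-k_s}<m\quad\Longrightarrow\quad q^{-k_1}+\cdots+q^{-k_s}\leq m-q^{-s}.
\end{equation}
Indeed, the digits of this sum in base $q$ add up to at most $s$, whereas a number strictly between $m-q^{-s}$ and $m$ has more than $s$ non-zero digits. For $m\geq0$ we set
\begin{equation}\label{def-c}
c_m(U)=\sum_{\substack{\uk\in(\NN^*)^U\\ \sum_jq^{-k_j}=m}}\ \prod_{j\in U}y_{j,k_j},\qquad c(U)=c_1(U).
\end{equation}
Omitting one term of $\sum_jq^{-k_j}$ and applying (\ref{gap}), we see that all the $k_j$ are less than $|U|$. So the sum is finite. Clearly $c(U)=0$ unless $U$ is critical.

\begin{Lemma}\label{divided-powers}
We have $c_m(U)=\sum c(U_1)\cdots c(U_m)$, summed over the unordered partitions of $U$ into $m$ critical subsets.
\end{Lemma}

\begin{proof}
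We may assume that $m\geq1$ and that $U$ contains an element $i$. By induction it suffices to prove that $c_m(U)=\sum_{i\in V\subset U}c(V)c_{m-1}(U\setminus V)$. Fix $\uk$ with $\sum_jq^{-k_j}=m$ and put $\epsilon=q^{-k_i}$. Modulo $p$, the number of subsets $V\ni i$ with $\sum_{j\in V}q^{-k_j}=1$ is the coefficient of $z^{1-\epsilon}$ in
$$\prod_{j\neq i}\big(1+z^{q^{-k_j}}\big)=(1+z)^{m-1}(1+z)^{1-\epsilon}\in\FF_p[z^{1/q^N}]\qquad(N\text{ large}).$$
The last factor is monic of degree $1-\epsilon<1$, so this coefficient is $1$.
\end{proof}

\subsection{The generating series}
Let $\varepsilon_j$, $j\in\Sigma$, be commuting symbols with $\varepsilon_j^2=0$, and let $\varepsilon_U=\prod_{j\in U}\varepsilon_j$. Put
$$\Phi(z)=\prod_{j\in\Sigma}\big(1+\varepsilon_j\phi_j(z)\big),\qquad\Gamma(z)=\prod_{U\text{ critical}}\big(1+\varepsilon_Uc(U)z\big).$$
Then $\Phi(z+z')=\Phi(z)\Phi(z')$ and $\Gamma(z+z')=\Gamma(z)\Gamma(z')$. Lemma \ref{divided-powers} says that $\Gamma(z)=\sum_{m,U}c_m(U)\varepsilon_Uz^m$.

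\begin{Proposition}\label{perkins}
We have
$$\sum_{a\in\Lambda}\frac{\Phi(z+a)}{z+a}=\frac{\Gamma(e(z))}{e(z)}.$$
\end{Proposition}

\begin{proof}
The coefficients of $\varepsilon_\emptyset$ agree. Let $s=|U|\geq1$ and $\phi_U=\prod_{j\in U}\phi_j$, and let $z'$ be a second variable. Multiply the identity
$$\sum_{a\in\Lambda}\frac1{z-z'-a}=\frac1{e(z)-e(z')}$$
by the polynomial $\phi_U(z)/z$, expand in $1/z$, and take the coefficient of $1/z$. This gives
$$\sum_{a\in\Lambda}\frac{\phi_U(z'+a)}{z'+a}=\sum_{m\geq1}e(z')^{m-1}\CT(\phi_Ue^{-m}).$$
It remains to show that $\CT(\phi_Ue^{-m})=c_m(U)$. By (\ref{division}), $\phi_Ue^{-m}$ is the sum, over $V\subset U$ and $\uk\in\{1,\ldots,N\}^{U\setminus V}$, of the terms
$$\Big(\prod_{j\in U\setminus V}y_{j,k_j}\Big)\,e^\nu\prod_{j\in V}\rho_{j,N},\qquad\nu=\sum_{j\in U\setminus V}q^{-k_j}-m.$$
If $\nu\geq0$, such a term involves only positive powers of $z$, unless $\nu=0$ and $V=\emptyset$. If $\nu<0$, its degree is at most $q^d(-q^{-s}+sq^{-N-1})$ by (\ref{gap}), and this is negative for large $N$. The terms that remain add up to $c_m(U)$.
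\end{proof}

Replacing $z$ by $-z$ and multiplying by $-\Phi(z)$, we obtain
\begin{equation}\label{perkins-two}
\frac1z-\sum_{n\geq1,\,U}G_n(U)\varepsilon_Uz^{n-1}=\sum_{a\in\Lambda}\frac{\Phi(a)}{z-a}=\frac{\Phi(z)\Gamma(-e(z))}{e(z)}.
\end{equation}
We assign to $G_n(U)$, $\alpha_k$, $x_{j,k}$, $c(U)$ the weights $n$, $q^k-1$, $q^k$, $1$ and the types $U$, $\emptyset$, $\{j\}$, $U$.

\begin{Corollary}\label{same-algebra}
Each $G_n(U)$ is a polynomial in the elements $\alpha_k,x_{j,k},c(V)$. Conversely, each of these elements is a polynomial in the $G_n(U)$. The polynomials have coefficients in $\FF_p$, respect weights and types, and do not depend on $\Lambda$ or on the $\chi_j$. In particular $x_{j,0}=-G_1(\{j\})$, and $c(U)=G_1(U)$ if $|U|>1$.
\end{Corollary}

\begin{proof}
For the first assertion, expand (\ref{perkins-two}) at $z=0$. For the converse, the coefficients of $\varepsilon_\emptyset$ and $\varepsilon_j$ give $z/e(z)=1-\sum_nG_n(\emptyset)z^n$ and $\phi_j(z)=-e(z)\sum_nG_n(\{j\})z^{n-1}$. For $|U|>1$ the coefficient of $\varepsilon_Uz^0$ gives $G_1(U)=c(U)$.
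\end{proof}

\section{Truncated sums}\label{sec-truncated}

We now set up the spaces in which the proof takes place. A {\em sequence} is a map $g:\NN\to\CC_\infty[t_j:j\in\Sigma]$. We write
$$(\sigma g)(d)=g(d+1),\qquad\Delta g=\sigma g-g,\qquad(\Sum g)(d)=\sum_{0\leq i<d}g(i).$$
The limit of $g$, when it exists, is denoted by $\overline g$. `Eventually' means for all large $d$. A family of sequences is {\em eventually free} if the values at $d$ of any given finite subfamily are eventually linearly independent over $\CC_\infty$.

Let $\cR_U$ be the $K$-span of the sequences $d\mapsto S_{<d}(\cC)$ with $\cC$ of type $U$. For $U=\emptyset$ we include the constant sequence $1$, of weight zero. Elements of positive weight vanish at $d=0$. Let $\cR_U^+=\Delta\cR_U$ be the $K$-span of the sequences $d\mapsto S_d(\cC)$. The harmonic product (\cite{PEL1}, \cite[Proposition 2.2]{GP}) gives inclusions, compatible with the weights,
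\begin{equation}\label{harmonic}
\cR_U\cR_V\subset\cR_{U\sqcup V},\qquad\cR_U^+(\cR_V+\cR_V^+)\subset\cR^+_{U\sqcup V}.
\end{equation}
Passing to the limit maps $\cR_U$ onto $\cZ_U(K)$. We abbreviate $\cR=\cR_\emptyset$ and $\cR^+=\cR_\emptyset^+$.

\subsection{Explicit formulas}
We apply \S\ref{sec-interpolation} with $L=\CC_\infty$, $\Lambda=A_{<d}$ and $\chi_j(a)=a(t_j)$. As $d$ varies, $\alpha_k,x_{j,k},y_{j,k},c(U)$ and $G_n(U)$ become sequences. We have $G_n(U)=-S_{<d}\binom Un$ if $n\equiv|U|\pmod{q-1}$, and $G_n(U)=0$ otherwise. By Corollary \ref{same-algebra}, $\alpha_k\in\cR$, $x_{j,k}\in\cR_{\{j\}}$ and $c(U)\in\cR_U$, with the weights assigned above. Also $\overline{c(U)}=-\zeta_U$ for $U$ critical.

The $x_{j,k}(d)$ have degree $<d$ in $t_j$, and $\phi_j(z)$ specializes to $z^{q^i}$ at $t_j=\theta^{q^i}$ for $0\leq i<d$. So they are Lagrange polynomials. Lemma \ref{lemma-y} and Corollary \ref{same-algebra} give $y_{j,k}=-\tau^{-k}(x_{j,0})$. Thus
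\begin{equation}\label{explicit}
x_{j,k}(d)=\prod_{\substack{0\leq i<d\\ i\neq k}}\frac{t_j-\theta^{q^i}}{\theta^{q^k}-\theta^{q^i}}\quad(d>k),\qquad
y_{j,k}(d)=-\prod_{-k<i<d-k}\frac{t_j-\theta^{q^i}}{\theta^{q^{-k}}-\theta^{q^i}}\quad(d>0).
\end{equation}
In particular $\overline{x_{j,k}}=\eta_k(t_j)$.

Put $u(d)=S_d\binom\emptyset1=1/e(\theta^d)=1/l_d$ and $\beta_j(d)=b_d(t_j)$. The polynomial $t_j^d-\phi_j(\theta^d)$ is monic of degree $d$ and vanishes at $\theta,\ldots,\theta^{q^{d-1}}$, so it equals $\beta_j(d)$. Hence $a(t_j)=\beta_j+\phi_j(a)$ for every monic $a$ of degree $d$. Define sequences $E(U)$ by
\begin{equation}\label{def-E}
\sum_UE(U)\varepsilon_U=\Gamma(1/u)\prod_{j\in\Sigma}(1+\varepsilon_j\beta_j).
\end{equation}
We apply Proposition \ref{perkins} at $\theta^d-z$ and multiply by $\Phi(z)\prod_j(1+\varepsilon_j\beta_j)$. The result is
\begin{equation}\label{power-sums}
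\sum_{n\geq1,\,U}S_d\binom Un\varepsilon_Uz^{n-1}=\Big(\sum_UE(U)\varepsilon_U\Big)\frac{u}{1-ue(z)}\,\Phi(z)\Gamma(-e(z)).
\end{equation}
In particular $uE(U)=S_d\binom U1$. We give $E(U)$ weight zero and type $U$.

\begin{Lemma}\label{monomials}
Consider the monomials $\prod_{j\in U}z_j$, where each $z_j$ is $\beta_j$, some $x_{j,k}$ or some $y_{j,k}$.
\begin{enumerate}
\item They form an eventually free family.
\item Up to factors in $\CC_\infty^\times$, the functions $\omega(t_j)\overline{x_{j,k}}$ and $\omega(t_j)\overline{y_{j,k}}$ are $(t_j-\theta^{q^k})^{-1}$ and $\prod_{0<i<k}(t_j-\theta^{q^{-i}})$. The limits of the monomials without factors $\beta_j$ are linearly independent over $\CC_\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The variables are distinct, so we may assume $U=\{j\}$. The polynomials $x_{j,0}(d),\ldots,x_{j,d-1}(d),\beta_j(d)$ are independent, and (1) follows from the first part of Lemma \ref{lemma-y}. The formulas in (2) follow from (\ref{explicit}), and the rational functions listed there are independent.
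\end{proof}

\subsection{Sequences of empty type}
By (\ref{harmonic}) and the coefficient of $\varepsilon_\emptyset$ in (\ref{power-sums}), we have $\cR^+=u\cR[u]$. Put $h(d)=S_{<d}\binom{\emptyset}{q-1}$, and put $v(d)=u(d-1)^q$ with $v(0)=0$. Carlitz's formula $\alpha_k(d)=l_d/(D_kl_{d-k}^{q^k})$, for $d\geq k$, and the equality $h=-\alpha_1$ give
\begin{equation}\label{fundamental}
v=l_1uh.
\end{equation}
This is the identity behind Thakur's relation $\zeta_A(q)=l_1\zeta_A(1,q-1)$ \cite{THA}.

\begin{Lemma}\label{empty-type}
The spaces $\cR$ and $\cR^+$ are graded by the weight, with Hilbert series $1/(1-\kappa)$ and $\kappa/(1-\kappa)$. An element of $\cR$ or of $\cR^+$ which eventually vanishes is zero.
\end{Lemma}

\begin{proof}
Let $\cR(n)$ and $\cR^+(n)$ be the spans of the generators of weight $n$, and put $r_n=\dim\cR(n)$, with $r_n=0$ for $n<0$. For $n\geq1$ the map $\Delta:\cR(n)\to\cR^+(n)$ is bijective. Since $\Delta v=u^q-l_1uh$ and $v(0)=0$, we have $v\in\cR(q)$.

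Let $\mathsf u$ be an indeterminate. Substituting $u$ for $\mathsf u$ maps $\bigoplus_{m\geq1}\mathsf u^m\cR(n-m)$ onto $\cR^+(n)$. By (\ref{fundamental}) the kernel contains
$$(v-l_1h\mathsf u)\bigoplus_{m\geq1}\mathsf u^m\cR(n-q-m).$$
Multiplication by $v$ is injective on each $\cR(i)$, as $v(d)\neq0$ for $d\geq1$. Looking at the lowest power of $\mathsf u$, we see that multiplication by $v-l_1h\mathsf u$ is injective. Therefore $r_n\leq r_{n-1}+\cdots+r_{n-q}$ for $n\geq1$, and $\sum_n r_nT^n\leq1/(1-\kappa)$ coefficientwise.

By Chang's theorem we can choose sequences $g_\nu$, each in some $\cR(n)$, whose limits form a $K$-basis of $\cZ_\emptyset(K)$. No non-trivial combination of the $v^ig_\nu$, $i\geq0$, eventually vanishes: divide by the lowest power of $v$ that occurs and pass to the limit, using $\overline v=0$. By (\ref{todd}) this family has generating series $1/(1-\kappa)$. It is therefore a homogeneous basis of $\cR$, which proves the assertions about $\cR$. Those about $\cR^+=\Delta\cR$ follow, since an element of $\cR$ that is eventually constant is constant.
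\end{proof}

\subsection{The spaces $\cB_U$ and $\cB_U^+$}\label{spaces-B}
For each $W$, consider the products $c(U_1)\cdots c(U_m)$ attached to the partitions of $W$ into critical subsets. Choose among them a basis $\fY_W$ of their $K$-span; thus $\fY_\emptyset=\{1\}$. By Lemma \ref{monomials}, the linear relations among these products are those which hold when the $y_{j,k}$ in (\ref{def-c}) are indeterminates. In particular they are generated by relations over $\FF_p$ in which $m$ is fixed. Set
$$\fP_U=\Big\{Y\prod_{j\in U\setminus W}x_{j,k_j}:\ W\subset U,\ Y\in\fY_W,\ \uk\in\NN^{U\setminus W}\Big\},$$
and let $\cP_U\subset\cR_U$ be its $K$-span. Then $\cP_U\cP_V\subset\cP_{U\sqcup V}$. We define
$$\cB_U=\cR\,\cP_U\subset\cR_U,\qquad\cB_U^+=\sum_{V\subset U}\cR^+E(V)\,\cP_{U\setminus V}\subset\cR_U^+.$$
The last inclusion follows from (\ref{harmonic}), because $\cR^+E(V)=S_d\binom V1\cR[u]$.

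\begin{Lemma}\label{freeness}
The sequences $E(V)P$, with $V\subset U$ and $P\in\fP_{U\setminus V}$, form an eventually free family. Consequently
$$\cB_U\cong\cR\otimes_K\cP_U,\qquad\cB_U^+\cong\bigoplus_{V\subset U}\cR^+\otimes_K\cP_{U\setminus V}$$
are graded by the weight, and an element of $\cB_U^+$ which eventually vanishes is zero. Moreover the functions $\overline P$, $P\in\fP_U$, are linearly independent over $\CC_\infty$.
\end{Lemma}

\begin{proof}
The sequences $P\prod_{j\in V}\beta_j$ are linearly independent combinations, with constant coefficients, of the monomials of Lemma \ref{monomials}. So they form an eventually free family, and the $\overline P$ are independent. By (\ref{def-E}), $E(V)P$ differs from $P\prod_{j\in V}\beta_j$ by a $K[1/u]$-combination of members of this family with smaller $V$. This proves the first assertion. The others follow from Lemma \ref{empty-type}.
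\end{proof}

\begin{Lemma}\label{closure}
The following hold, compatibly with the weights.
\begin{enumerate}
\item The sequence $S_d\binom Un$ lies in $\cB_U^+$ for all $n\geq1$.
\item $\cB_U\cB_V\subset\cB_{U\sqcup V}$ and $\cB_U^+(\cB_V+\cB_V^+)\subset\cB^+_{U\sqcup V}$.
\item $\Delta\cB_U\subset\cB_U^+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is read from (\ref{power-sums}). By Corollary \ref{same-algebra}, $\cB_U$ is the $\cR$-span of the products of type $U$ of sequences $G_n(W)$. Also $\cB_U^+=\sum_VS_d\binom V1\cB_{U\setminus V}[u]$. So for (2) we need only show that $S_d\binom U1S_d\binom V1\in\cB^+_{U\sqcup V}$. For distinct monic $a,a'$ of degree $d$ we use
\begin{equation}\label{partial-fractions}
\frac1{aa'}=\frac1{a'(a-a')}+\frac1{a(a'-a)}.
\end{equation}
Expanding $\chi_U(a'+(a-a'))$ and $\chi_V(a+(a'-a))$ gives Pellarin's formula \cite[Theorem 3.1]{PEL1}:
$$S_d\binom U1S_d\binom V1=S_d\binom{U\sqcup V}2+\Big(\sum_{W\subset U}+\sum_{W\subset V}\Big)S_d\binom{(U\sqcup V)\setminus W}1G_1(W).$$
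The right-hand side lies in $\cB^+_{U\sqcup V}$ by (1). For (3), note that $\Delta\cR=\cR^+$ and that $\Delta G_n(W)\in\cB_W^+$ by (1). We conclude by (2) and the rule $\Delta(gg')=g\Delta g'+g'\Delta g+\Delta g\,\Delta g'$.
\end{proof}

\section{Telescoping and iterated sums}\label{sec-basis}

For each non-empty $U$, choose a set $\fL_U$ of homogeneous elements of $\cB_U^+$ whose classes form a $K$-basis of $\cB_U^+/\Delta\cB_U$. We call them the {\em letters} of type $U$. There are no letters of empty type, in agreement with $\cB_\emptyset^+=\Delta\cB_\emptyset$. A {\em word} $w=(\ell_1,\ldots,\ell_r)$ is a sequence of letters of pairwise disjoint types. We attach to it
$$I_w(d)=\sum_{d>d_1>\cdots>d_r\geq0}\ell_1(d_1)\cdots\ell_r(d_r),$$
with $I_w=1$ for the empty word. By (\ref{harmonic}), if $w$ has type $W$ and weight $n$, then $I_w\in\cR_W$ and $\overline{I_w}\in\cZ_{n,W}(K)$. This section is devoted to the following result.

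\begin{Theorem}\label{basis}
The products $\overline P\,\overline{I_w}$, where $w$ is a word of type $W\subset\Sigma$ and $P\in\fP_{\Sigma\setminus W}$, are linearly independent over $\CC_\infty$. They form a homogeneous basis of the graded $\cZ_\emptyset(K)$-module $\cZ_\Sigma(K)$.
\end{Theorem}

The general pattern is borrowed from the theory of iterated integrals, where forms that are independent modulo exact forms have independent iterated integrals (see for example \cite{DDMS}). The main work here is to recognize the exact elements from their values at the points $\pt$.

\subsection{A criterion for telescoping}
Let $U\neq\emptyset$ and $g\in\cB_U^+$. Then $g(d)$ has coefficients in $K$ and degree $\leq d$ in each variable. We call $M\geq0$ a {\em width} of $g$ if, for all $d$ and all $j\in U$, the polynomial $g(d)$ vanishes identically on the hyperplanes
\begin{equation}\label{band}
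t_j=\theta^{q^i},\qquad M\leq i<d-M.
\end{equation}
By (\ref{explicit}) and (\ref{def-E}), every sufficiently large $M$ is a width of $g$.

Fix a width $M$. For $\uk\in(\ZZ_{\geq M})^U$, let $\partial_{\uk}$ be the linear form which takes, in each variable $t_j$, the divided difference at the nodes $\theta^{q^M},\theta^{q^{M+1}},\ldots,\theta^{q^{k_j}}$. It is a $K$-linear combination of evaluations at points with these coordinates. Newton's formula for a polynomial $f$ reads
\begin{equation}\label{newton}
f=\sum_{\uk}\partial_{\uk}(f)\prod_{j\in U}\frac{b_{k_j}(t_j)}{b_M(t_j)}.
\end{equation}
We have
\begin{equation}\label{locality}
\partial_{\uk}(g(d))=0\quad\text{unless}\quad|k_j-d|\leq M\text{ for all }j\in U.
\end{equation}
Indeed, if $k_j<d-M$ then $g(d)$ vanishes at all the nodes in $t_j$. If $k_j>d+M$, then the order $k_j-M$ of the divided difference exceeds the degree. We can therefore define a function with values in $K$ by
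$$N_g(\uk)=\sum_{d\geq0}\partial_{\uk}(g(d)).$$

\begin{Proposition}\label{telescoping}
If $N_g$ has finite support, then $g\in\Delta\cB_U$.
\end{Proposition}

\begin{proof}
For $m\geq0$, let $\cV_m$ be the set of sequences that eventually agree with a finite sum of sequences
$$d\mapsto\gamma(d)\,P(d)\prod_{j\in V}b_{d-i_j}(t_j),\qquad V\subset U,\quad P\in\fP_{U\setminus V},\quad1\leq i_j\leq m,$$
where $\gamma:\NN\to K$ is arbitrary. For $m=0$ only $V=\emptyset$ occurs.

\smallskip
\noindent{\em Step 1: $g=\Delta F$ with $F\in\cV_M$.} By hypothesis and (\ref{newton}), there is a polynomial $Q$ over $K$ with $\partial_{\uk}(Q)=N_g(\uk)$ for all $\uk$. Put $F=\Sum g-Q$. Then $\Delta F=g$, and
$$\partial_{\uk}(F(d))=-\sum_{i\geq d}\partial_{\uk}(g(i)).$$
By (\ref{locality}) this is zero as soon as some $k_j<d-M$. By (\ref{newton}), $F(d)$ vanishes on all the hyperplanes (\ref{band}). Eventually $F(d)$ also has degree $<d$ in each variable. For $d\geq2M$, the polynomials in $t_j$ of degree $<d$ that vanish at the points (\ref{band}) form a space of dimension $2M$, with basis
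$$x_{j,0}(d),\ldots,x_{j,M-1}(d),\quad b_{d-1}(t_j),\ldots,b_{d-M}(t_j).$$
So $F(d)$ eventually lies in the tensor product of these spaces, and $F\in\cV_M$.

\smallskip
\noindent{\em Step 2: $F\in\cV_0$.} Let $\pi$ be the operator which replaces the $d$-th term of a sequence by its remainder modulo the polynomials $b_d(t_j)$, $j\in U$. It is multiplicative on sequences in disjoint sets of variables. It fixes the elements of the spaces $\cP_W$ and kills the $\beta_j$. By (\ref{def-E}), $\pi(E(W))\in K[1/u]\,\cP_W$. So $\pi$ maps each element of $\cB_W^+$ to a finite combination of elements of $\fP_W$, with sequences in $K$ as coefficients. In particular $\pi g\in\cV_0$. By Lemma \ref{closure}(3), $\pi\sigma P=P+\pi\Delta P$ is such a combination too, for $P\in\fP_W$.

On the other hand, $\pi\sigma$ sends the sequence $b_{d-i}(t_j)$ to $b_{d-i+1}(t_j)$ if $i\geq2$, and to zero if $i=1$. It follows that $\pi\sigma(\cV_m)\subset\cV_{m-1}$ for $m\geq1$. Now eventually
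$$F=\pi F=\pi\sigma F-\pi g.$$
Thus $F\in\cV_m$ implies $F\in\cV_{m-1}$ for $m\geq1$. By Step 1, $F\in\cV_0$.

\smallskip
\noindent{\em Step 3: $F$ eventually agrees with an element of $\cB_U$.} We prove this for every finite sum $F=\sum_{P\in\fP_U}\gamma_PP$ such that $\Delta F$ eventually agrees with an element of $\cB_U^+$. We use induction on the number of terms. We have
$$\Delta F=\sum_P(\Delta\gamma_P)P+\sum_P(\sigma\gamma_P)\Delta P.$$
The space $\cR^+$ has only positive weights. So by Lemma \ref{closure}(3), $\Delta P$ involves only those $E(V)P'$ for which $P'$ has smaller weight than $P$. Let $P_0$ have the largest weight among the terms of $F$. Comparing the coefficients of $E(\emptyset)P_0=P_0$, as Lemma \ref{freeness} allows, we see that $\Delta\gamma_{P_0}$ eventually agrees with an element of $\cR^+=\Delta\cR$. Since $\cR$ contains the constants, $\gamma_{P_0}$ eventually agrees with an element of $\cR$. By Lemma \ref{closure}(3) the induction hypothesis applies to $F-\gamma_{P_0}P_0$.

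\smallskip
We have found $F'\in\cB_U$ such that $g-\Delta F'\in\cB_U^+$ eventually vanishes. By Lemma \ref{freeness}, $g=\Delta F'$.
\end{proof}

\subsection{Linear independence}

\begin{Proposition}\label{independence}
Let $f=\sum_w\gamma_w\overline{I_w}$ be a finite sum over words of a fixed type $W$, with $\gamma_w\in\CC_\infty$. Suppose that $f(\pt)=0$ whenever all the $k_j$, $j\in W$, are sufficiently large. Then all the $\gamma_w$ are zero.
\end{Proposition}

\begin{proof}
We may assume $W\neq\emptyset$. Choose $M$ which is a width of all the letters involved, and such that $f(\pt)=0$ on $(\ZZ_{\geq M})^W$. Then $\partial_{\uk}(f)=0$ for all $\uk$. By Proposition \ref{telescoping}, the functions $N_\ell$ attached to the letters involved of any one type are linearly independent over $K$ modulo functions of finite support. They take their values in $K$, so the same holds over $\CC_\infty$.

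Suppose that some $\gamma_w$ is non-zero. Choose such a word of maximal length $r$, and let $U_1,\ldots,U_r$ be the types of its letters. Consider tuples $\uk=(\uk^{(1)},\ldots,\uk^{(r)})$ with $\uk^{(i)}\in(\ZZ_{\geq M})^{U_i}$ and
\begin{equation}\label{separated}
\min\uk^{(i)}>\max\uk^{(i+1)}+2M\qquad(1\leq i<r).
\end{equation}
Let $w'$ be a word of type $W$ and length at most $r$ with $\partial_{\uk}(\overline{I_{w'}})\neq0$. By (\ref{locality}), the type of each of its letters is contained in a single $U_i$. So $w'$ has length $r$, and its letters have the types $U_1,\ldots,U_r$ in some order. By (\ref{locality}) and (\ref{separated}), in any non-zero term the summation index attached to $U_i$ exceeds the one attached to $U_{i+1}$. Hence the order is $U_1,\ldots,U_r$, and the condition $d_1>\cdots>d_r$ may be dropped. We obtain
$$\sum_{\ell_1\in\fL_{U_1},\ldots,\ell_r\in\fL_{U_r}}\gamma_{(\ell_1,\ldots,\ell_r)}N_{\ell_1}(\uk^{(1)})\cdots N_{\ell_r}(\uk^{(r)})=0$$
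under (\ref{separated}). Fix $\uk^{(2)},\ldots,\uk^{(r)}$. As a function of $\uk^{(1)}$, the left-hand side vanishes when $\min\uk^{(1)}$ is large. By (\ref{locality}) it also vanishes when $\max\uk^{(1)}-\min\uk^{(1)}>2M$. It therefore has finite support, so the coefficient of each $N_{\ell_1}$ is zero. Repeating the argument with $\uk^{(2)},\ldots,\uk^{(r)}$ in turn, we find that all the $\gamma_{(\ell_1,\ldots,\ell_r)}$ vanish, a contradiction.
\end{proof}

We say that an entire function of the variables $t_j$, $j\in U$, is {\em strongly trivial} if it vanishes identically on all but finitely many of the hyperplanes $t_j=\theta^{q^k}$, $j\in U$, $k\geq0$. For $U=\emptyset$ every constant is strongly trivial. By (\ref{explicit}), so is $\overline P$ for every $P\in\fP_U$.

\begin{Corollary}\label{separation}
Suppose that $\sum_wf_w\overline{I_w}=0$, where the sum is finite and, for $w$ of type $W\subset\Sigma$, $f_w$ is a strongly trivial function of the $t_j$ with $j\in\Sigma\setminus W$. Then all the $f_w$ are zero.
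\end{Corollary}

\begin{proof}
Otherwise let $W$ be maximal among the types of the words with $f_w\neq0$. Put $t_j=\theta^{q^{k_j}}$ with $k_j$ large for $j\in W$, and give arbitrary values to the other variables. Consider a non-zero $f_{w'}$ with $w'$ of type $W'\neq W$. Then $W\not\subset W'$, so $f_{w'}$ has a variable indexed by $W$ and vanishes at our point. Only the words of type $W$ remain. By Proposition \ref{independence} their coefficients $f_w$ vanish everywhere, a contradiction.
\end{proof}

\subsection{Summation by parts}

\begin{Lemma}\label{spanning}
We have $\cR_\Sigma=\sum_{W\subset\Sigma}\sum_w\cB_{\Sigma\setminus W}I_w$, where $w$ runs over the words of type $W$. This equality is compatible with the weights.
\end{Lemma}

\begin{proof}
Denote the right-hand side by $\cR'_\Sigma$. It is contained in $\cR_\Sigma$ by (\ref{harmonic}). We claim that $\Sum(gI_w)\in\cR'_{U\sqcup W}$ for $g\in\cB_U^+$ and $w$ of type $W$. We use induction on the length of $w$. By linearity we may assume that $g$ is a letter or that $g=\Delta F$ with $F\in\cB_U$ and $F(0)=0$. In the first case $\Sum(gI_w)=I_{(g,w)}$. In the second case $\Sum(gI_w)=F$ if $w$ is empty, while for $w=(\ell,w')$
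$$\Sum(\Delta F\cdot I_w)=FI_w-\Sum\big((F+\Delta F)\,\ell\,I_{w'}\big).$$
By Lemma \ref{closure} the induction hypothesis applies to the last term. This proves the claim.

Now let $\cC'$ be obtained from $\cC$ by deleting its first column. Then $S_{<d}(\cC)$ is the image under $\Sum$ of $S_d\binom{U_1}{n_1}S_{<d}(\cC')$, where the last factor is $1$ in depth one. The lemma follows by induction on the depth, from the claim and Lemma \ref{closure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Passing to the limit in Lemma \ref{spanning} shows that the products generate the module, compatibly with the weights. Their independence follows from Corollary \ref{separation} and the last assertion of Lemma \ref{freeness}.
\end{proof}

Consider a family of graded spaces, or graded sets, indexed by the finite subsets $U$ of $\NN^*$. If its dimension, or cardinality, in weight $n$ and type $U$ is $m_{n,|U|}$, we call $\sum m_{n,s}T^nZ^s/s!$ its {\em series}. Forming products over disjoint types multiplies the series. Let $H_\cZ,H_\fP,H_\fY,H_\fL$ be the series of the $\cZ_U(K)$, $\fP_U$, $\fY_U$ and $\fL_U$. Then $H_\fP=H_\fY\exp(Z\psi)$.

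\begin{Corollary}\label{series-Z}
We have $H_\cZ=(1-T^q)/(1-\kappa\exp(Z))$.
\end{Corollary}

\begin{proof}
The map $\Delta:\cB_U\to\cB_U^+$ is injective for $U\neq\emptyset$. For $U=\emptyset$ it is surjective with kernel $K$. Lemmas \ref{empty-type} and \ref{freeness} therefore give
$$1-H_\fL=\frac{H_\fP}{1-\kappa}-\frac{\kappa\exp(Z)H_\fP}{1-\kappa}.$$
By Theorem \ref{basis}, $H_\cZ=\frac{1-T^q}{1-\kappa}\cdot\frac{H_\fP}{1-H_\fL}$.
\end{proof}

\section{Trivial multiple zeta values}

We can now prove the two structure theorems. Up to sign, the basis of Theorem \ref{basis} consists of products $\eta_{\uk}\,\zeta_{U_1}\cdots\zeta_{U_m}\overline{I_w}$ with the $U_i$ critical.

\begin{proof}[Proof of Theorem A]
Let $\cN'\subset\cN_\Sigma$ be the submodule generated by the basis elements with $m\geq1$. By (\ref{explicit}), each $\overline{y_{j,k}}$ vanishes at all the $\theta^{q^i}$, $i\geq0$. By (\ref{def-c}), every element of $\cN_\Sigma$ then vanishes at all the points $\pt$. Thus $\cN'\subset\cN_\Sigma\subset\operatorname{Ker}\cF_\Sigma\subset\cZ^{\triv}_\Sigma(K)$. The $\eta_{\uk}$ with $\uk\in\NN^\Sigma$ are trivial too.

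Let $f$ be trivial. After subtracting an element of $\cN'$, we can write it as a finite sum
$$f=\sum_{W\subset\Sigma}\ \sum_{w\text{ of type }W}\ \sum_{\uk\in\NN^{\Sigma\setminus W}}\gamma_{w,\uk}\,\eta_{\uk}\,\overline{I_w},\qquad\gamma_{w,\uk}\in\cZ_\emptyset(K).$$
Suppose that a non-empty $W$ occurs with a non-zero coefficient, and choose it maximal. Fix $\uk\in\NN^{\Sigma\setminus W}$. Evaluate at $t_j=\theta^{q^{k_j}}$ for $j\notin W$, and at $t_j=\theta^{q^{i_j}}$ with all the $i_j$ large for $j\in W$. The value of $f$ is zero, because $W\neq\emptyset$. A term attached to $W'\neq W$ contains a factor $\eta_k(t_j)$ with $j\in W$, so it vanishes. Hence $\sum_w\gamma_{w,\uk}\overline{I_w}$, summed over the words of type $W$, vanishes at all these points. By Proposition \ref{independence} the $\gamma_{w,\uk}$ are zero, a contradiction.

Therefore $\cZ_\Sigma^{\triv}(K)=\bigoplus_{\uk\in\NN^\Sigma}\cZ_\emptyset(K)\eta_{\uk}\oplus\cN'$. In this decomposition, the coefficient of $\eta_{\uk}$ in $f$ is $f(\pt)$. So $\operatorname{Ker}\cF_\Sigma=\cN'=\cN_\Sigma$. Finally, $\cN_\Sigma$ and $\cZ^{\triv}_\Sigma(K)$ are each generated by part of a homogeneous basis of $\cZ_\Sigma(K)$, which gives the last assertion.
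\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma \ref{monomials}(2) shows that (3) implies (1). Assume (1). Then $Qf=Q'\prod_j\omega(t_j)^{-1}$ for polynomials $Q\neq0$ and $Q'$. The right-hand side vanishes on all the hyperplanes $t_j=\theta^{q^k}$, and $Q$ vanishes identically on only finitely many of them. This gives (2).

Assume (2). By Theorem \ref{basis}, $f=\sum_wf_w\overline{I_w}$, where each $f_w$ is a $\cZ_\emptyset(K)$-combination of functions $\overline P$. Let $f_0$ be the coefficient of the empty word. Since $f_0-f$ is strongly trivial, Corollary \ref{separation} gives $f=f_0$. This is (3).

The elements in (3) are trivial. If $|\Sigma|\leq q$, every trivial element satisfies (3) by Theorem A. Let $|\Sigma|>q$, and choose $U\subset\Sigma$ with $|U|=q$ and $j\in\Sigma\setminus U$. The space $\cZ_{2,\{j\}}(K)$ has dimension $3$ by Corollary \ref{series-Z}, and its trivial part has dimension at most $2$ by Theorem A. Let $g$ be an element of it which is not trivial. Then $\zeta_U\,g\prod_{i\notin U\cup\{j\}}\eta_0(t_i)$ is trivial and does not satisfy (2).
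\end{proof}

\subsubsection{Remark: coefficients in $\FF_p$}\label{remark-Fp}
Theorem A shows that $\cZ_\Sigma^{\triv}(K)$ is spanned over $K$ by trivial $\FF_p$-combinations of multiple zeta values of a fixed weight. Its decomposition, however, need not hold over $\FF_p$. Let $q=2$. By (\ref{fundamental}), $S_{<d}\big(\begin{smallmatrix}\emptyset&\emptyset\\1&1\end{smallmatrix}\big)=h(d-1)^2/D_1$ for $d\geq1$. Carlitz's formula and $D_2=D_1^3(1+D_1)$ then give $h\,S_{<d}\big(\begin{smallmatrix}\emptyset&\emptyset\\1&1\end{smallmatrix}\big)=(1+D_1^{-1})\alpha_2$. Also $\Delta x_{j,2}=u\beta_j\alpha_2$, because $\sigma\phi_j=\phi_j+u\beta_je$. Hence
$$(1+D_1^{-1})\,\eta_2(t_j)=\sum_{d\geq0}S_d\binom{\{j\}}1S_{<d}\binom\emptyset1S_{<d}\begin{pmatrix}\emptyset&\emptyset\\1&1\end{pmatrix}.$$
By the harmonic product this is an $\FF_2$-combination of multiple zeta values of weight $4$. It is trivial, but its value at $\theta^4$ is not in $\FF_2$. So \cite[Corollary 6.13]{GP} should be read with coefficients in $K$.

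\section{Dimensions}\label{sec-dimensions}

What remains to be counted is the number of independent products of critical values $\zeta_U$.

\begin{Theorem}\label{series-Y}
We have $H_\fY=\Upsilon$.
\end{Theorem}

For example, if $q=2$ and $|\Sigma|=4,5,6$, there are $3,10,25$ products $\zeta_{U}\zeta_{\Sigma\setminus U}$ of two critical values, and they span spaces of dimension $1,6,15$. If $q=3$ and $|\Sigma|=8$, the $56$ such products span a space of dimension $29$.

We prove the theorem by computing a space of invariants in two ways. We apply \S\ref{sec-interpolation} in the generic situation: $\Lambda$ is an $\FF_q$-space of dimension $d$, and $L$ is the perfect closure of the fraction field of $\Sym(\Lambda)$. We take $R=L\otimes_{\FF_q}\Sym(\Lambda)^{\otimes\Sigma}$, and $\chi_j(a)$ is $a$ placed in the factor of index $j$.

\subsection{Reciprocals of linear forms}
For a subspace $\Lambda'\subset\Lambda$, let $\cO_n(\Lambda')\subset L$ be the $\FF_q$-span of the fractions $1/(a_1\cdots a_n)$, where the $a_i$ are non-zero and span $\Lambda'$. Put $\cO(\Lambda')=\bigoplus_n\cO_n(\Lambda')$, so that $\cO(0)=\FF_q$. The next lemma is in the spirit of Brion--Vergne \cite{BV} and Pink--Schieder \cite{PS}.

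We use the presentation of the Steinberg module $\St$ of an $r$-dimensional space $\Lambda'$ given by Lee and Szczarba \cite[Theorem 3.1]{LS}. The generators are symbols $[a_1,\ldots,a_r]$ with $a_i\in\Lambda'\setminus\{0\}$. The relations say that a symbol with dependent entries is zero and that $\sum_{i=0}^r(-1)^i[a_0,\ldots,\widehat{a_i},\ldots,a_r]=0$. This module is free of rank $q^{r(r-1)/2}$ over $\ZZ$, and we also write $\St$ for its character.

\begin{Lemma}\label{reciprocals}
The sum of the spaces $\cO(\Lambda')$ is direct. If $\dim\Lambda'=r\geq1$, then $\cO(\Lambda')$ is spanned by the fractions $a_1^{-n_1}\cdots a_r^{-n_r}$, with $(a_i)$ a basis of $\Lambda'$ and $n_i\geq1$. Each $\cO_n(\Lambda')$ is a projective $\FF_q[\GL(\Lambda')]$-module. The graded Brauer character of $\cO(\Lambda')$ at a semisimple element $g$ is
$$\St(g)\prod_\lambda\frac T{\lambda-T},$$
where $\lambda$ runs over the lifts to characteristic zero of the $r$ eigenvalues of $g$.
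\end{Lemma}

\begin{proof}
Identify $\Lambda$ with $A_{<d}$ as a vector space, so that we can speak of degrees and of monic vectors. The identity (\ref{partial-fractions}), applied to distinct monic factors of the same degree, preserves the span of the factors of a denominator and lowers the sum of their degrees. So $\cO(\Lambda')$ is spanned by the fractions $\prod_i a_i^{-n_i}$ in which the $a_i$ are monic, have distinct degrees, and span $\Lambda'$. These fractions, for all $\Lambda'$ together, are linearly independent. This follows by induction on $d$ from the uniqueness of partial fractions in the basis vector of degree $d-1$. The first two assertions are proved.

For the others we may take $\Lambda'=\Lambda$. The unitriangular group, a Sylow $p$-subgroup, permutes the above basis freely. So $\cO_n(\Lambda)$ is projective, and its dimension is $q^{r(r-1)/2}\binom{n-1}{r-1}$. By Cramer's rule, the elements
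$$(a_1\wedge\cdots\wedge a_r)\otimes(a_1\cdots a_r)^{-1}\in\det\Lambda\otimes\cO_r(\Lambda)$$
satisfy the relations of Lee and Szczarba. They span, so comparing dimensions gives $\cO_r(\Lambda)\cong\St\otimes(\det\Lambda)^{-1}$.

View the fractions as rational functions on the dual space $\Lambda^*$. The part of degree $m$ of the Taylor expansion of $(a_1\cdots a_r)^{-1}$ is
$$(-1)^m\sum_{m_1+\cdots+m_r=m}\prod_ia_i^{-m_i-1}\otimes\prod_ia_i^{m_i}\in\cO_{r+m}(\Lambda)\otimes\Sym^m\Lambda.$$
So Taylor expansion defines an equivariant surjection $\cO_r(\Lambda)\otimes(\Sym^m\Lambda)^*\to\cO_{r+m}(\Lambda)$. It is bijective because the dimensions agree. The character formula follows.
\end{proof}

\subsection{A space of invariants}
Inside $R$, consider the graded spaces
$$J^{(r)}_U=\Big(\bigoplus_{\dim\Lambda'=r}\cO(\Lambda')\otimes\Lambda'^{\otimes U}\Big)^{\GL(\Lambda)},\qquad J_U=\bigoplus_{r=0}^dJ_U^{(r)}.$$
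For any $\Lambda'$ of dimension $r$, projection identifies $J_U^{(r)}$ with $(\cO(\Lambda')\otimes\Lambda'^{\otimes U})^{\GL(\Lambda')}$.

\begin{Lemma}\label{invariants}
The space $J_U$ is spanned over $\FF_q$ by the products $G_{n_1}(U_1)\cdots G_{n_r}(U_r)$ of type $U$.
\end{Lemma}

\begin{proof}
These products lie in $J_U$. Conversely, the graded pieces of $\cO(\Lambda')\otimes\Lambda'^{\otimes U}$ are projective, so every invariant is a norm. This module is spanned by the elements $\prod_{i=1}^r\chi_{U_i}(a_i)a_i^{-n_i}$ with $(a_i)$ a basis of $\Lambda'$: expand the tensor in the basis that occurs in the denominator. Hence $J_U^{(r)}$ is spanned by the sums of $\prod_i\chi_{U_i}(a_i)a_i^{-n_i}$ over all the linearly independent $r$-tuples of $\Lambda$. Such a sum differs from $\prod_iG_{n_i}(U_i)$ by an element of $\bigoplus_{r'<r}J_U^{(r')}$. We conclude by induction on $r$.
\end{proof}

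\begin{proof}[Proof of Theorem \ref{series-Y}]
Fix a weight $n$ and a type $U$, and take $d$ large. By Lemma \ref{invariants} and Corollary \ref{same-algebra}, the part of weight $n$ of $J_U$ is spanned by the products, of that weight, of a monomial in $\alpha_1,\alpha_2,\ldots$ and an element of $\fP_U$. Here we read the latter as a polynomial over $\FF_p$ in the $x_{j,k}$ and $y_{j,k}$, as \S\ref{spaces-B} allows.

These products are independent. Indeed $\alpha_1,\ldots,\alpha_d$ are algebraically independent, since the elements of $\Lambda$ are algebraic over the field they generate. Also $x_{j,0},\ldots,x_{j,d-1}$ span $L\otimes\Lambda$, so they form a basis of it. By Lemma \ref{lemma-y}, for each $j$ the finitely many $x_{j,k}$ and $y_{j,k}$ involved are independent over $L$. So the dimension of $J_U$ in weight $n$ is constant for large $d$, and the series of these dimensions is
\begin{equation}\label{first-count}
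H_J=H_\fY\,\exp(Z\psi)\prod_{k\geq1}\big(1-T^{q^k-1}\big)^{-1}.
\end{equation}

For the second count, recall that the dimension of the invariants of a projective module is the average over the group of its Brauer character, extended by zero. By Lemma \ref{reciprocals}, the series of $J^{(r)}$ is
\begin{equation}\label{average}
\frac1{|\GL_r(\FF_q)|}\sum_{g\text{ semisimple}}\St(g)\prod_\lambda\frac{T\exp(Z\lambda)}{\lambda-T}.
\end{equation}
We use Srinivasan's formula (\cite{SRI}, see also \cite[\S7]{DL}):
$$\St=\frac1{r!}\sum_{\varpi\in\mathfrak S_r}\operatorname{sgn}(\varpi)\operatorname{Ind}_{\mathbb T_\varpi}^{\GL_r(\FF_q)}1.$$
Here $\mathbb T_\varpi=\prod_i\FF_{q^{r_i}}^\times$ is the maximal torus attached to the cycle lengths $r_i$ of $\varpi$. By Frobenius reciprocity, (\ref{average}) is the corresponding signed mean of averages over the tori. The average over a factor $\FF_{q^m}^\times$ is
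$$\frac1{q^m-1}\sum_{\lambda^{q^m-1}=1}\ \prod_{i=0}^{m-1}\Big(\exp(Z\lambda^{q^i})\sum_{n_i\geq1}T^{n_i}\lambda^{-q^in_i}\Big)=\Theta_m.$$
So (\ref{average}) equals $\frac1{r!}\sum_\varpi\prod_i(-1)^{r_i-1}\Theta_{r_i}$. Summing over $r$, the exponential formula gives $H_J=\exp\big(\sum_m(-1)^{m-1}\Theta_m/m\big)$. Comparison with (\ref{first-count}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
The first summand in Theorem A has series $\frac{1-T^q}{1-\kappa}\exp(Z\psi)$. By the proof of Theorem A, a complement of $\cN_\Sigma$ in $\cZ_\Sigma(K)$ is generated by the basis elements whose factor in $\fY$ is $1$. These complements have series $H_\cZ/H_\fY$. So the $\cN_\Sigma$ have series $H_\cZ(1-1/H_\fY)$. We conclude by Corollary \ref{series-Z} and Theorem \ref{series-Y}.
\end{proof}

\section{Multiple polylogarithms and $K[\boldsymbol\tau]$-structures}\label{sec-applications}

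We finish by proving Theorem D and extending the results of \cite{LN}. By Lemma \ref{closure}(1) and (\ref{harmonic}), we have
\begin{equation}\label{first-column}
\cR_\Sigma^+=\sum_{V\subset\Sigma,\ n\geq1}S_d\binom\emptyset nE(V)\,\cR_{\Sigma\setminus V}=\sum_{V\subset\Sigma,\ n\geq1}u^nE(V)\,\cR_{\Sigma\setminus V}.
\end{equation}

\subsection{An isomorphism for every $\Sigma$}
The map of Theorem D(1) is
$$\Psi_\Sigma:\ \lambda_A(\cC)\longmapsto\sum_{d_1>\cdots>d_r\geq0}\ \prod_{i=1}^rl_{d_i}S_{d_i}\binom{U_i}1S_{d_i}\binom\emptyset{n_i}.$$

\begin{proof}[Proof of Theorem D(1)]
For $\uk\in\NN^\Sigma$ put $E_{\uk}=\prod_{d\geq0}E(\{j:k_j=d\})(d)$, a finite product. The displayed sum is obtained from $\lambda_A(\cC)$ by the substitution $\prod_jX_j^{q^{k_j}}\mapsto E_{\uk}$. So $\Psi_\Sigma$ is well defined and $\cZ_\emptyset(K)$-linear. By (\ref{first-column}) and induction on the weight, it maps the span $\cL_{n,\Sigma}(K)$ of the polylogarithms of weight $n$ onto $\cZ_{n,\Sigma}(K)$.

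The proof of Lemma \ref{spanning} applies to truncated polylogarithms if, for $U\neq\emptyset$, we replace $\cB_U$ by $0$ and $\cB_U^+$ by $\cR^+\prod_{j\in U}X_j^{q^d}$. It bounds the series of the $\cL_{n,\Sigma}(K)$, coefficientwise, by
$$\frac{1-T^q}{1-\kappa}\Big(1-\frac{(\exp(Z)-1)\kappa}{1-\kappa}\Big)^{-1}=H_\cZ.$$
So $\Psi_\Sigma$ is bijective in each weight. Since $\cZ_\Sigma(K)$ is graded, $\Psi_\Sigma$ is an isomorphism of graded modules. If $|\Sigma|<q$, then $E_{\uk}=\prod_jb_{k_j}(t_j)$ by (\ref{def-E}), so $\cF_\Sigma\circ\Psi_\Sigma$ is the identity.
\end{proof}

Let $\mathcal G_\Sigma:\cZ^{\triv}_\Sigma(K)\to\cZ_\emptyset(K)$ be $\cF_\Sigma$ followed by evaluation at $X_j=1$. Write $D_{\uk}=\prod_jD_{k_j}$ and $\zeta_A(1)=\zeta_A\binom\emptyset1$. For $|\Sigma|<q$ the next statement is due to Le and Nguyen \cite{LN}. Given Theorem A, their argument applies in general.

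\begin{Corollary}\label{kernel-G}
For every $\Sigma$, the image of $\mathcal G_\Sigma$ is $\zeta_A(1)^{|\Sigma|}\cZ_\emptyset(K)$, and
$$\operatorname{Ker}\mathcal G_\Sigma=\cN_\Sigma\oplus\bigoplus_{\uk\neq\underline0}\cZ_\emptyset(K)\Big(D_{\uk}\eta_{\uk}-\zeta_A(1)^{\sum_j(q^{k_j}-1)}\eta_{\underline0}\Big).$$
\end{Corollary}

\begin{proof}
By \cite[Corollary 6.8]{GP}, $\cF_{\{j\}}(\eta_k)=D_k^{-1}\lambda_A\binom{\{j\}}1^{q^k}$. Hence $\mathcal G_\Sigma(\eta_{\uk})=D_{\uk}^{-1}\zeta_A(1)^{\sum_jq^{k_j}}$. Now apply Theorem A.
\end{proof}

\subsection{The range of the $K[\boldsymbol\tau]$-structure}
We have $\tau_{\{j\}}(\eta_k)=(\theta^{q^{k+1}}-\theta)\eta_{k+1}$. So the first summand in Theorem A is stable under $\tau_\Sigma$ for every $\Sigma$, and only $\cN_\Sigma$ is in question.

\begin{proof}[Proof of Theorem D(2)]
Suppose that $|\Sigma|\leq2q-2$. A critical subset $U$ then has $q$ elements, and $W=\Sigma\setminus U$ has fewer than $q$. By (\ref{def-c}) and (\ref{explicit}), $\sigma c(U)=-u\prod_{j\in U}\beta_j$. Since $\tau_{\{j\}}(b_d)=b_{d+1}$, relation (\ref{fundamental}) gives
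$$\tau_U(c(U))=-v\prod_{j\in U}\beta_j=l_1h\,\sigma c(U).$$
In the limit, $\tau_U(\zeta_U)\in\cZ_\emptyset(K)\zeta_U$. It remains to show that $\cZ_W(K)$ is stable under $\tau_W$. For $V\subset W$ we have $E(V)=\prod_{j\in V}\beta_j$. By (\ref{first-column}), $\cZ_W(K)$ is therefore spanned by the sums
$$\sum_{d_1>\cdots>d_r\geq0}\ \prod_{i=1}^r\Big(u(d_i)^{n_i}\prod_{j\in U_i}b_{d_i}(t_j)\Big),\qquad W=U_1\sqcup\cdots\sqcup U_r,\quad n_i\geq1.$$
As $v(0)=0$, the operator $\tau_W$ turns such a sum into the same sum with $v$ in place of $u$. By (\ref{fundamental}), $v^{n_i}E(U_i)\in\cR^+_{U_i}$. So the new sum lies in $\cZ_W(K)$ by (\ref{harmonic}). Thus $\tau_\Sigma(\cN_\Sigma)\subset\cN_\Sigma$.

Now suppose that $\Sigma$ contains a subset $U$ with $2q-1$ elements. Consider the trivial element $f=\zeta_U\prod_{j\notin U}\eta_0(t_j)$. In a solution of $\sum_{j\in U}q^{-k_j}=1$, the largest $k_j$ occurs a multiple of $q$ times. Merging $q$ of these terms leaves $q$ terms with sum $1$. So $q$ of the $k_j$ equal $2$ and the others equal $1$. By (\ref{def-c}) and Lemma \ref{monomials}(2), $\zeta_U\prod_{j\in U}\omega(t_j)$ is a non-zero constant multiple of
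$$Q=\sum_{V\subset U,\ |V|=q}\ \prod_{j\in V}(t_j-\theta^{1/q}).$$
Hence $\tau_\Sigma(f)$ is a non-zero constant multiple of $\tau(Q)\prod_{j\in U}\omega(t_j)^{-1}\prod_{j\notin U}\eta_1(t_j)$.

Assume that $\tau_\Sigma(f)\in\cZ_\Sigma(K)$. By Theorem B it is a linear combination of the $\overline P$, $P\in\fP_\Sigma$. Its expansion in the independent functions of Lemma \ref{monomials}(2) involves only factors $\overline{y_{j,k}}$ for $j\in U$, and only $\overline{x_{j,1}}$ for $j\notin U$. So only elements $P=Y\prod_{j\notin U}x_{j,1}$ with $Y\in\fY_U$ can occur. But $\fY_U=\{c(U)\}$, because $|U|<2q$. It follows that $\tau(Q)$ is proportional to $Q$. This is impossible: the non-zero coefficients of $Q$ in degree $q$ equal $1$, and its constant term is $-\binom{2q-1}q\theta=-\theta$. So $\tau_\Sigma(f)$ does not even belong to $\cZ_\Sigma(K)$.
\end{proof}

\end{document}
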